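\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bU}{\mathbb U}
\newcommand{\bG}{\mathbb G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\ff}{\mathfrak f}
\newcommand{\be}{\mathbf 1}
\newcommand{\td}{\tilde{\Delta}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\GE}{\Gamma_{\!\mathrm E}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Difg}{\operatorname{Difg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
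\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Faithfulness of the cosmic Galois group]{The cosmic Galois group acts faithfully\\ on scalar field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Galois group, in the sense of Connes and Marcolli, of the massless $\varphi^3$ theory in six dimensions and of the massless $\varphi^4$ theory in four dimensions. In both cases the homogeneous components of the residue of the Birkhoff decomposition generate a free Lie algebra, so that the whole cosmic Galois group occurs. We deduce that this group acts faithfully on the coupling constants of the quartic scalar theories taken together, although it does not do so for any fixed number of fields.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sect:intro}

Let $\ff$ be the free complex Lie algebra with one generator $e_n$ in each degree $n\geq 1$, and let $\bU$ be the corresponding pro-unipotent group. The \emph{cosmic Galois group} of Connes and Marcolli \cite{CM04,CM08} is the semi-direct product
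\begin{align*}
 \bU^*:=\bU\rtimes \bG_m
\end{align*}
defined by the grading. Its name goes back to Cartier \cite{Cartier01}, who proposed that a universal group of Galois type should act on the constants of physical theories.

The link with physics is the Hopf algebraic description of renormalization found by Connes and Kreimer \cite{CK00,CK01}. The divergent Feynman graphs of a renormalizable theory generate a Hopf algebra $\cH$, whose spectrum $\Difg$ is called the group of \emph{diffeographisms}. The counterterms form the polar factor $\phi_-$ in the Birkhoff decomposition of the dimensionally regularized Feynman rules. They are determined by one element $\beta=\sum_{n\geq 1}\beta_n$ of the Lie algebra of $\Difg$, where $\beta_n$ records the simple poles at $n$ loops. Hence the group $\bU$ acts at two levels:
\begin{enumerate}[(I)]
 \item on Feynman graphs, through the graded morphism
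 \begin{align}\label{eq:rho}
  \rho\colon \bU\to \Difg, \hspace{1cm} e_n\mapsto \beta_n;
 \end{align}
 \item on coupling constants, through the action of $\Difg$ by formal diffeomorphisms.
\end{enumerate}
The image of $\rho$ is the unipotent part of the Galois group of the theory.\\

The group $\bU$ is free because it classifies \emph{all} flat equisingular connections. This does not say how much of it is seen by the connection of an actual field theory. The elements $\beta_n$ could satisfy relations, and there could even be relations common to all theories, in which case the universal symmetry group of renormalization would be a proper quotient of $\bU^*$. The question cannot be decided by computing $\beta$, which is known only at low loop orders.

We answer it at both levels. For the theories $\varphi^3_6$ and $\varphi^4_4$ the morphism \eqref{eq:rho} is a closed immersion (Theorem \ref{theo:graphs}). On the coupling constants of $N$ scalar fields with a general quartic interaction, every non-zero element of $\ff$ of degree $n$ acts non-trivially as soon as $N\geq 4n+8$, whereas for each fixed $N$ the action has a kernel (Theorem \ref{theo:couplings}). In particular the action on physical constants factors through no proper quotient of $\bU$.

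The only analytic input is that one explicit graph $P_n$ in each loop order has a non-zero residue. To a word $w=(n_1,\ldots,n_r)$ we attach a graph obtained by inserting $P_{n_1},\ldots,P_{n_r}$ into one another, and we show that these graphs pair triangularly with the products of the $\beta_n$. The work lies in controlling overlapping divergences. They cannot be avoided in our construction for $\varphi^4_4$. That theory has no primitive vertex graph with two loops, so we take for $P_2$ a self-energy graph, and any vertex correction of it creates a second, overlapping one.

\begin{remark}
The idea of encoding nested insertions of primitive graphs by words is due to Kreimer; see \cite{KK15} for its use in leading-log expansions. The closest algebraic result known to us is Foissy's theorem that the Hopf algebra of rooted trees is cofree, so that its Lie algebra is free \cite{Foissy02}. We are not aware of an earlier determination of the image of $\rho$ for either of our two theories. Note that Brown \cite{Brown17} uses the name ``cosmic Galois group'' for a different group, which acts on motivic Feynman periods. We make no statement about that group, nor about the relation with the Grothendieck--Teichm\"uller group that Cartier expected.
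\end{remark}

Section \ref{sect:residues} fixes the Hopf algebra and collects the facts on residues that we need. The graphs attached to words are constructed in Section \ref{sect:comb}, which is the core of the paper. In Section \ref{sect:galois} we apply them, first to diffeographisms and then to coupling constants.

\section{Residues of Feynman Graphs}
\label{sect:residues}

Throughout, $(d,D)$ is $(3,6)$ or $(4,4)$, and we consider the massless Euclidean theory $\varphi^d_D$. Graphs may have multiple edges and external legs, and all their vertices have valence $d$. A connected graph is \emph{1PI} if it has no bridge. It is \emph{divergent} if it is 1PI, has loop number $h\geq 1$, and has either $d$ legs (\emph{vertex graph}) or two legs (\emph{self-energy graph}). The legs of a subgraph are all the half-edges at its vertices that do not belong to its edges. Contracting a vertex subgraph produces a vertex, and contracting a self-energy subgraph produces an edge.

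A \emph{tadpole} is a connected subgraph with at least one edge, all of whose legs sit at one vertex. Graphs with a tadpole vanish in massless dimensional regularization. If $\Gamma$ has a tadpole $T$ and $\gamma$ is a disjoint union of divergent subgraphs, then either $T$ is a tadpole of $\gamma$, or what remains of $T$ is a tadpole of $\Gamma/\gamma$. Such graphs therefore generate a Hopf ideal, which we divide out.

Thus $\cH$ is the polynomial algebra over $\bC$ on the isomorphism classes of divergent graphs without tadpoles, graded by $h$, with coproduct
\begin{align}\label{eq:coproduct}
 \Delta(\Gamma)=\Gamma\otimes\be+\be\otimes\Gamma+\td(\Gamma),
 \hspace{1cm}
 \td(\Gamma)=\sum_{\gamma}\gamma\otimes\Gamma/\gamma .
\end{align}
Here $\gamma\neq\Gamma$ runs over the non-empty disjoint unions of divergent subgraphs for which $\Gamma/\gamma$ has no tadpole. We say that these $\gamma$ \emph{occur in} $\Gamma$. We put $\td_1:=\Id$ and $\td_{r+1}:=(\td_r\otimes\Id)\circ\td$, so that $\td_r$ takes values in $\cH^{\otimes r}$. The convolution product on the dual of $\cH$ is written $\star$.

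\begin{theorem}[\cite{CK00,CK01}]\label{theo:CK}
Let $\phi\colon\cH\to\bC((z))$ be the character given by the Feynman rules in dimension $D-2z$, at non-exceptional momenta and normalized by the tree-level terms. There is a unique factorization $\phi=\phi_-^{\star(-1)}\star\phi_+$ into characters such that $\phi_-(\Gamma)\in z^{-1}\bC[z^{-1}]$ and $\phi_+(\Gamma)\in\bC[[z]]$ for all graphs $\Gamma$. The character $\phi_-$ gives the counterterms of minimal subtraction. It depends neither on the momenta nor on the unit of mass.
\end{theorem}

For a monomial $x\in\cH$ of degree $h(x)$ we set
\begin{align*}
 \beta(x):=h(x)\Res_{z=0}\phi_-(x),
\end{align*}
and we let $\beta_n$ be the component of $\beta$ supported in degree $n$. Each $\beta_n$ vanishes on $\be$ and on products of graphs, i.e., it is an infinitesimal character. Other conventions multiply $\beta_n$ by a non-zero constant, which is irrelevant here. If $\td(\Gamma)=0$, then $-\phi_-(\Gamma)$ is the polar part of $\phi(\Gamma)$.

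\begin{lemma}\label{lem:residue}
We have $\beta(\Gamma)\neq 0$ in the following cases:
\begin{enumerate}[(i)]
 \item $\Gamma$ is a vertex graph without proper divergent subgraphs;
 \item $d=4$ and $\Gamma$ is the sunset graph, which consists of two vertices joined by three edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Both facts are classical. Write $\GE$ for Euler's gamma function. In case (i) let $n=h(\Gamma)$, and let $\Psi$ and $\Phi$ be the Symanzik polynomials. Then
\begin{align*}
 \phi(\Gamma)=c(z)\,\GE(nz)\int\frac{\Omega}{\Psi^{D/2-z}}\left(\frac{\Psi}{\Phi}\right)^{nz},
\end{align*}
where $c$ is holomorphic with $c(0)\neq0$, and $\Omega$ is the volume form on the simplex of Feynman parameters. By power counting the integral converges for $z$ near $0$, see \cite{Collins84,BEK06}. At $z=0$ its integrand is positive, so $\phi(\Gamma)$ has a simple pole with non-zero residue.

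In case (ii) every proper divergent subgraph contains both vertices, and its contraction leaves a tadpole. Hence $\td(\Gamma)=0$. Up to a factor $c(z)$ as above, $\phi(\Gamma)$ equals
\begin{align*}
 \frac{\GE(1-z)^3\,\GE(2z-1)}{\GE(3-3z)}=-\frac{1}{4z}+O(1),
\end{align*}
which proves the claim.
\end{proof}

\section{Combinatorial Framework}
\label{sect:comb}

We first choose one primitive graph in each loop order. Then we list the divergent subgraphs created by an insertion, and use this list to build a graph for every word.

For a set $S$ of vertices, $e(S)$ denotes the number of legs of the subgraph induced on $S$. Any subgraph with vertex set $S$ has at least $e(S)$ legs, with equality only for the induced one. For disjoint sets $S$ and $T$, we write $e(S,T)$ for the number of edges between them. A graph is \emph{closed} if it has no legs.

\subsection{The primitive graphs $P_n$}
\label{ssect:primitive}

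For $(d,n)\neq(4,2)$ we define a closed graph $G_n$ as follows.
\begin{itemize}
 \item Case $d=3$: the vertex set is $\bZ/(2n+2)$. The edges are those of the cycle $\{i,i+1\}$ together with the $n+1$ diameters.
 \item Case $d=4$: the vertex set is $\bZ/(n+2)$. For each $i$ there is one edge $\{i,i+1\}$ and one edge $\{i-1,i+1\}$. In particular $G_1$ is a triangle with doubled edges.
\end{itemize}
These graphs are vertex-transitive. We let $P_n$ be the graph with $d$ legs and $n$ loops obtained by removing a vertex from $G_n$. For $d=4$ and $n\geq3$ this is the zigzag graph, see \cite{Schnetz10}. For $d=4$ we complete the list by letting $P_2$ be the sunset graph.

\begin{lemma}\label{lem:cuts}
Let $S$ be a set of vertices of $G_n$ such that $S$ and its complement both have at least two elements. Then $e(S)>d$.
\end{lemma}

\begin{proof}
Suppose that $S$ consists of $k$ arcs of the cycle $\{i,i+1\}$. This cycle contributes $2k$ to $e(S)$.

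Let $d=3$. Only $k=1$ needs attention. Passing to the complement, we may assume $|S|\leq n+1$. Then $|S|\geq 2$ diameters leave $S$, and $e(S)\geq4$.

Let $d=4$, so that $n\geq 3$. For $k\geq3$ there is nothing to prove. For $k=1$ the edge $\{i-1,i+1\}$ leaves $S$ whenever $i$ is one of the four end points of $S$ and of its complement, so $e(S)\geq6$. For $k=2$ the equality $e(S)=4$ would make $S$ invariant under $i\mapsto i+2$. Then $S$ would consist of every second vertex, and $n+2=4$, which is excluded.
\end{proof}

\begin{corollary}\label{cor:Pn}
For all $n\geq1$ the graph $P_n$ is a primitive element of $\cH$, and $\beta_n(P_n)\neq0$.
\end{corollary}

\begin{proof}
The sunset graph was treated in Lemma \ref{lem:residue}. In the other cases every non-empty set $S$ of vertices of $P_n$ has $e(S)\geq d$. For a partition of the vertices of $P_n$ into two non-empty sets $S,T$ we get $2e(S,T)=e(S)+e(T)-d\geq d$, so $P_n$ is 1PI. It has no self-loop, and by Lemma \ref{lem:cuts} each proper subgraph with at least two vertices has more than $d$ legs. Hence it has no tadpole and no proper divergent subgraph, and Lemma \ref{lem:residue}\,(i) applies.
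\end{proof}

\subsection{Divergent subgraphs of an insertion}
\label{ssect:insertion}

Let $d=4$ and let $\delta$ be a vertex graph. A \emph{channel} is a partition of its four legs into two pairs. We call a channel \emph{reducible} if there is a partition $S_1,S_2$ of the vertices with $e(S_1,S_2)=2$ such that each $S_i$ carries one of the pairs. The next lemma is the usual starting point of parquet theory.

\begin{lemma}\label{lem:channel}
At most one of the three channels of $\delta$ is reducible.
\end{lemma}

\begin{proof}
Two such partitions for different channels would divide the vertices into four sets, each carrying exactly one leg. The number of edges leaving any of these sets is odd, and it is not $1$ because $\delta$ is 1PI. So at least six edges join different sets. But each of them belongs to one of the two cuts, which have at most four edges together.
\end{proof}

Now let $d$ be $3$ or $4$, let $\delta$ be a divergent graph, and let $\hG$ be a closed graph obtained by inserting $\delta$ into $G_n$. The insertion takes place at a vertex if $\delta$ is a vertex graph, and in an edge otherwise. The vertices of $\hG$ outside $\delta$ are called \emph{old}.

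If $(d,n)=(4,1)$ and $\delta$ is a vertex graph, the two old vertices define a channel of $\delta$. In this case \emph{we always glue so that this channel is not reducible}, as Lemma \ref{lem:channel} allows. We also admit the trivial insertion, in which $\delta$ is a single vertex.

For an old vertex $u$, let $\hG_u$ be the vertex graph obtained by removing $u$ from $\hG$. If $\delta$ was inserted in an edge at $u$, we remove $\delta$ as well.

\begin{proposition}\label{prop:subgraphs}
Let $\gamma$ be a divergent subgraph of $\hG$. Then $\gamma\subseteq\delta$, or $\gamma$ contains all old vertices, or $\gamma=\hG_u$ for an old vertex $u$.
\end{proposition}

\begin{proof}
Let $S$ be the vertex set of $\gamma$, so that $e(S)\leq d$. Let $T_1$ and $T_2$ be the sets of old vertices inside and outside $S$. We assume that both are non-empty and show that $\gamma=\hG_u$.\\

\noindent\textbullet~1st case: $\delta$ is inserted at a vertex $v$. Let $S_1$ and $S_2$ be the sets of vertices of $\delta$ inside and outside $S$.

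If $S_1$ is empty, then $S=T_1$ has at least two elements, since $G_n$ has no self-loops. Its complement in $G_n$ contains $v$ and $T_2$. This contradicts Lemma \ref{lem:cuts}.

If $S_2$ is empty, Lemma \ref{lem:cuts} applied to $T_1\cup\{v\}$ shows that $T_2$ is a single vertex $u$. Then $e(S)=d$, so $\gamma$ is the induced subgraph $\hG_u$.

Suppose finally that $S_1$ and $S_2$ are both non-empty. We have
\begin{align}\label{eq:cross}
 e(S)=e(S_1,S_2)+e(T_1,T_2)+e(S_1,T_2)+e(S_2,T_1).
\end{align}
The first term is at least $2$, because $\delta$ is 1PI. The second one satisfies
\begin{align*}
 2e(T_1,T_2)=e(T_1)+e(T_2)-d\geq d,
\end{align*}
and by Lemma \ref{lem:cuts} equality forces $T_1$ and $T_2$ to be single vertices. For $d=3$ this gives $e(S)>3$, a contradiction. For $d=4$ the inequality $e(S)\leq4$ forces $n=1$, $e(S_1,S_2)=2$, and the vanishing of the last two terms of \eqref{eq:cross}. The channel defined by the old vertices is then reducible, contrary to our choice.\\

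\noindent\textbullet~2nd case: $\delta$ is inserted in an edge. An old vertex is joined to $\delta$ by at most one edge, and $\gamma$ is 1PI with at least one loop. Therefore $|T_1|\geq2$. Since $\delta$ is connected, $e(S)$ is at least the number of edges leaving $T_1$ in $G_n$. By Lemma \ref{lem:cuts}, $T_2$ is a single vertex $u$.

If the edge of insertion does not end at $u$, then the $d$ edges at $u$ account for all legs of $\gamma$. As $\hG_u$ is connected, $\gamma=\hG_u$. If it does end at $u$, then $\delta$ is joined to $T_1$ by one edge only, so $\gamma$ does not meet $\delta$. Now $e(S)=d$, and again $\gamma=\hG_u$.
\end{proof}

\subsection{The graph attached to a word}
\label{ssect:words}

A \emph{word} is a sequence $w=(n_1,\ldots,n_r)$ of positive integers, and we write
\begin{align*}
 P_w:=P_{n_1}\otimes\cdots\otimes P_{n_r}\in\cH^{\otimes r}.
\end{align*}
We order the letters by $2\prec1\prec3\prec4\prec\cdots$. Words of the same length are compared lexicographically, \emph{starting from the last letter}. A graph $\Gamma\in\cH$ is said to be \emph{of type $w$} if
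\begin{align}\label{eq:type}
 \td_r(\Gamma)=\sum_{v\preceq w}c_vP_v
 \hspace{0.5cm}\text{with}\hspace{0.5cm} c_v\in\bN_0 \text{ and } c_w>0,
\end{align}
where $v$ runs over words of length $r$. Since the $P_n$ are primitive, this implies $\td_s(\Gamma)=0$ for $s>r$.

\begin{lemma}\label{lem:step}
Let $\gamma_1,\ldots,\gamma_k$ be distinct subgraphs occurring in $\Gamma$, not necessarily connected, with $\Gamma/\gamma_i\cong P_n$ and $\td_{r+1}(\gamma_i)=0$. Suppose that every subgraph occurring in $\Gamma$ is contained in some $\gamma_i$. Then
\begin{align*}
 \td_{r+1}(\Gamma)=\sum_{i=1}^k\td_r(\gamma_i)\otimes P_n .
\end{align*}
\end{lemma}

\begin{proof}
We have $\td_{r+1}(\Gamma)=\sum_\gamma\td_r(\gamma)\otimes\Gamma/\gamma$. Let $\gamma$ occur in $\Gamma$ and be strictly contained in $\gamma_i$. A tadpole of $\gamma_i/\gamma$ would be a tadpole of $\Gamma/\gamma$. Hence $\gamma_i/\gamma$ is non-zero in $\cH$, and $\td_r(\gamma)\otimes\gamma_i/\gamma$ is a summand of $\td_{r+1}(\gamma_i)=0$. All summands have non-negative coefficients in the basis of monomials, so $\td_r(\gamma)=0$.
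\end{proof}

\begin{theorem}\label{theo:words}
For every non-empty word $w$ there is a graph $\Gamma_w\in\cH$ of type $w$.
\end{theorem}

\begin{proof}
We argue by induction on the length, and arrange that $\Gamma_w$ is a self-energy graph exactly when $d=4$ and $w$ ends with the letter $2$. For $w=(n)$ we take $P_n$. Each graph constructed below is an insertion of a graph of $\cH$ into some $P_n$. It is therefore 1PI and has no tadpole.\\

\noindent\textbullet~1st case: $w=w'n$ with $(d,n)\neq(4,2)$. Insert $\delta:=\Gamma_{w'}$ into $G_n$. Choose an old vertex $u$, which for an insertion in an edge should not be an end of that edge, and put $\Gamma_w:=\hG_u$. A subgraph of $\Gamma_w$ does not contain $u$. By Proposition \ref{prop:subgraphs}, all proper divergent subgraphs of $\Gamma_w$ thus lie in $\delta$. Since $\Gamma_w/\delta\cong P_n$, Lemma \ref{lem:step} shows that $\Gamma_w$ is of type $w$.\\

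\noindent\textbullet~2nd case: $d=4$ and $w=w'2$, where $w'$ ends with $2$. Let $\Gamma_w$ be obtained by inserting the self-energy graph $\delta:=\Gamma_{w'}$ in an edge of the sunset graph. A divergent subgraph which is not contained in $\delta$ contains both vertices of the sunset graph. If it is proper, contracting it puts both legs at one vertex and so creates a tadpole. Hence all subgraphs occurring in $\Gamma_w$ lie in $\delta$, and Lemma \ref{lem:step} applies again.\\

\noindent\textbullet~3rd case: $d=4$ and $w=w'n2$ with $n\neq2$. Let $\delta:=\Gamma_{w'}$, or a single vertex if $w'$ is empty. Fix an edge of $G_n$, with ends $u$ and $u'$, and form $\hG$ as follows.
\begin{enumerate}[(a)]
 \item If $\delta$ is not a self-energy graph, insert it at a vertex other than $u$ and $u'$.
 \item If $\delta$ is a self-energy graph and $n\geq3$, insert it in an edge that avoids $u$ and $u'$.
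 \item If $\delta$ is a self-energy graph and $n=1$, insert it in an edge joining $u'$ to the third vertex.
\end{enumerate}
Let $\Gamma_w$ be the self-energy graph obtained by cutting the fixed edge of $\hG$ into two legs.

As in the 2nd case, no component of a subgraph occurring in $\Gamma_w$ contains both $u$ and $u'$. By Proposition \ref{prop:subgraphs} each component is $\hG_u$, or $\hG_{u'}$, or a subgraph of $\delta$. The graphs $\hG_u$ and $\hG_{u'}$ have a common vertex. So every subgraph occurring in $\Gamma_w$ lies in one of
\begin{align*}
 \gamma_1:=\hG_u \hspace{0.5cm}\text{and}\hspace{0.5cm} \gamma_2:=\hG_{u'}\cup\delta .
\end{align*}
Both quotients $\Gamma_w/\gamma_i$ are sunset graphs.

By the 1st case, or because $\gamma_1\cong P_n$ when $w'$ is empty, $\gamma_1$ is of type $w'n$. The same holds for $\gamma_2$ in situations (a) and (b), and there Lemma \ref{lem:step} finishes the argument.

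In situation (c) we have $\gamma_2=\delta\cdot P_1$ in $\cH$. Let $s$ be the length of $w'$. Since $\Delta$ is multiplicative and $P_1$ is primitive, $\td_{s+2}(\gamma_2)=0$, and $\td_{s+1}(\gamma_2)$ arises from $\td_s(\delta)$ by inserting a tensor factor $P_1$ in all positions. The words $v\preceq w'$ appearing in $\td_s(\delta)$ end with $2$, because $w'$ does and $2$ is the smallest letter. Inserting the letter $1$ at the end gives $v1\preceq w'1$. Inserting it elsewhere gives a word ending with $2$, which is smaller than $w'1$. By Lemma \ref{lem:step}, $\Gamma_w$ is of type $w$.
\end{proof}

\begin{example}\label{ex:words}
Let $d=4$. The graph $\Gamma_{(2,1)}$ is the one-loop vertex graph with a sunset on one edge. The graph $\Gamma_{(1,2)}$ is the three-loop self-energy graph, which contains two overlapping copies of $P_1$. We have
\begin{align*}
 \td(\Gamma_{(2,1)})=P_2\otimes P_1
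 \hspace{0.5cm}\text{and}\hspace{0.5cm}
 \td(\Gamma_{(1,2)})=2\,P_1\otimes P_2 .
\end{align*}
Situation (c) is first met at five loops, where
\begin{align*}
 \td_3(\Gamma_{(2,1,2)})=2\,P_2\otimes P_1\otimes P_2+P_1\otimes P_2\otimes P_2 .
\end{align*}
This is the reason for allowing smaller words in \eqref{eq:type}.
\end{example}

\section{The Action of the Cosmic Galois Group}
\label{sect:galois}

Connes and Marcolli proved that the category of flat equisingular vector bundles is equivalent to the category of finite-dimensional representations of $\bU^*$, see \cite{CM04} and \cite[Chapter 1]{CM08}. The bundles \emph{coming from a theory} correspond to the finite-dimensional graded representations of its group $\Difg=\Spec\cH$, pulled back along $\rho$. We now combine Theorem \ref{theo:words} with Corollary \ref{cor:Pn} to determine the image of $\rho$, and then pass to coupling constants.

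\subsection{Action on Feynman graphs}
\label{ssect:graphs}

For a word $w=(n_1,\ldots,n_r)$ put $\beta_w:=\beta_{n_1}\star\cdots\star\beta_{n_r}$. For the empty word, $\beta_w$ is the counit.

\begin{theorem}\label{theo:graphs}
For the theories $\varphi^3_6$ and $\varphi^4_4$, the linear forms $\beta_w$ on $\cH$ are linearly independent. Consequently the $\beta_n$ generate a free Lie algebra, and $\rho\colon\bU\to\Difg$ is a closed immersion.
\end{theorem}

\begin{proof}
Suppose that $\sum_va_v\beta_v=0$ is a non-trivial relation. Evaluating at $\be$ shows that the empty word does not take part in it. Let $r$ be the least length of a word with non-zero coefficient, and let $w$ be the smallest such word of length $r$.

If $v=(m_1,\ldots,m_s)$ and $\Gamma$ is a graph, then
\begin{align*}
 \beta_v(\Gamma)=(\beta_{m_1}\otimes\cdots\otimes\beta_{m_s})\,\td_s(\Gamma).
\end{align*}
Take $\Gamma=\Gamma_w$. For $s>r$ the right-hand side vanishes. For $s=r$ recall that $\beta_m(P_n)=0$ unless $m=n$. By \eqref{eq:type} the right-hand side is then zero if $v\succ w$. Only the term $v=w=(n_1,\ldots,n_r)$ survives in the relation, and we obtain
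\begin{align*}
 0=a_w\,c_w\,\beta_{n_1}(P_{n_1})\cdots\beta_{n_r}(P_{n_r}).
\end{align*}
This contradicts Corollary \ref{cor:Pn}.

So the enveloping algebra $\bC\langle e_1,e_2,\ldots\rangle$ of $\ff$ injects into the graded dual of $\cH$. Both are finite-dimensional in each degree. The transposed map, which is $\rho^*\colon\cH\to\mathcal O(\bU)$, is therefore surjective.
\end{proof}

\begin{corollary}\label{cor:tannaka}
Every flat equisingular vector bundle is a subquotient of one coming from $\varphi^3_6$, and also of one coming from $\varphi^4_4$.
\end{corollary}

\begin{proof}
A morphism of affine group schemes is a closed immersion if and only if every finite-dimensional representation of the source is a subquotient of the pull-back of a representation of the target \cite[Proposition 2.21]{DM82}. We apply this to $\bU^*\to\Difg\rtimes\bG_m$.
\end{proof}

\begin{remark}\label{rem:other}
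The proof uses nothing about $\beta$ except the inequalities $\beta(P_n)\neq0$. The residues of primitive graphs do not depend on the subtraction scheme, so neither does the result. Theorem \ref{theo:graphs} also holds for any massless renormalizable theory in four dimensions that contains a real scalar field with a quartic self-interaction. Indeed, the graphs built from that vertex alone generate a Hopf subalgebra isomorphic to $\cH$, with the same counterterms. Quantum electrodynamics and pure Yang--Mills theory are not covered by this argument.
\end{remark}

\subsection{Action on coupling constants}
\label{ssect:couplings}

From now on $d=4$. We consider $N$ real scalar fields with the interaction $\frac{1}{4!}\sum\lambda_{ijkl}\varphi_i\varphi_j\varphi_k\varphi_l$, where $\lambda$ is a symmetric tensor. Tensors that differ by a rotation of the fields define the same theory. The polynomial functions of the coupling constants thus form the algebra
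\begin{align*}
 \cP_N:=\bC[\Sym^4\bC^N]^{O(N)} .
\end{align*}
For a graph $\Gamma$ with numbered legs, let $W_\Gamma(\lambda)$ be the tensor obtained by placing $\lambda$ at each vertex and contracting indices along the edges. By the first fundamental theorem of invariant theory, $\cP_N$ is generated by the $W_G$ with $G$ closed and connected.

To a homogeneous infinitesimal character $\alpha$ of $\cH$ we attach the vector field
\begin{align}\label{eq:field}
 \lambda\mapsto\sum_{\Gamma\text{ vertex}}\frac{\alpha(\Gamma)}{|\Aut\Gamma|}\,W_\Gamma(\lambda)
 +\frac12\sum_{\Gamma\text{ self-energy}}\frac{\alpha(\Gamma)}{|\Aut\Gamma|}\,W_\Gamma(\lambda)\cdot\lambda .
\end{align}
The sums run over graphs with numbered legs, and automorphisms fix the legs. In the second sum the matrix $W_\Gamma(\lambda)$ acts on $\lambda$ as a derivation, i.e., on each of the four indices in turn. The field \eqref{eq:field} is $O(N)$-equivariant, so it defines a derivation $V_\alpha$ of $\cP_N$. Up to normalization, $V_{\beta_n}$ is the $n$-loop term of the usual beta function: the first sum is the vertex part, and the second one comes from the anomalous dimension of the fields.

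The next lemma is the version with several fields of the morphism from diffeographisms to diffeomorphisms in \cite{CK01}; compare \cite{Suijlekom07}. We extend $\alpha$ by zero to graphs with a tadpole.

\begin{lemma}\label{lem:insertion}
For every closed connected graph $G$ we have
\begin{align}\label{eq:insertion}
 \frac{V_\alpha(W_G)}{|\Aut G|}=\sum_{G'}\Bigg(\sum_{\substack{\gamma\subseteq G'\\ G'/\gamma\cong G}}\alpha(\gamma)\Bigg)\frac{W_{G'}}{|\Aut G'|},
\end{align}
where $G'$ runs over closed connected graphs and $\gamma$ over divergent subgraphs. Furthermore $[V_\alpha,V_{\alpha'}]=V_{\alpha\star\alpha'-\alpha'\star\alpha}$.
\end{lemma}

\begin{proof}
By the Leibniz rule, $V_\alpha(W_G)$ is the sum over all insertions of a vertex graph at a vertex of $G$, or of a self-energy graph in an edge of $G$, with weight $\alpha(\Gamma)/|\Aut\Gamma|$. Note that each edge receives the factor $\frac12$ from both of its ends. A site of $G$, together with a graph whose legs are labeled by the half-edges at that site, is the same thing as a pair $(G',\gamma)$ together with an isomorphism $G'/\gamma\to G$. Counting both kinds of objects with the inverse orders of their automorphism groups gives \eqref{eq:insertion}.

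Applying \eqref{eq:insertion} twice, we find that $V_\alpha V_{\alpha'}$ is given by the same formula with $\alpha\star\alpha'$ in place of $\alpha$, where now $\gamma$ may have one or two components. The terms with two components are symmetric in $\alpha$ and $\alpha'$, and they cancel in the commutator.
\end{proof}

Hence $e_n\mapsto V_{\beta_n}$ is an action of $\ff$ on $\cP_N$, in which an element $\xi$ acts as $V_{\rho(\xi)}$. It integrates to an action of $\bU$ on the degree completion of $\cP_N$.

\begin{theorem}\label{theo:couplings}~
\begin{enumerate}[(i)]
 \item Let $\xi\in\ff$ be non-zero and homogeneous of degree $n$. Then $\xi$ acts non-trivially on $\cP_N$ for all $N\geq4n+8$. Hence the only element of $\bU$ which acts trivially on the coupling constants for every $N$ is the identity.
 \item For each fixed $N$ the action of $\ff$ on $\cP_N$ has a non-zero kernel in all sufficiently large degrees.
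\end{enumerate}
\end{theorem}

To separate the graphs in \eqref{eq:insertion} we use the following standard observation.

\begin{lemma}\label{lem:independent}
If $N\geq E$, then the polynomials $W_G$ attached to the isomorphism classes of closed graphs with $E$ edges are linearly independent.
\end{lemma}

\begin{proof}
Label the edges of $G$ by $E$ distinct indices. This gives a monomial in the coordinates $\lambda_{ijkl}$ which has a positive coefficient in $W_G$, and in which each of these indices appears exactly twice. The monomial determines the graph: its factors are the vertices, and equal indices are joined by an edge. So it does not appear in any other $W_{G'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:couplings}]
We begin with (i). By Theorem \ref{theo:graphs} the infinitesimal character $\alpha:=\rho(\xi)$ is non-zero. Choose a graph $\delta\in\cH$ with $n$ loops and $\alpha(\delta)\neq0$, and insert it into $G:=G_{n+2}$. The resulting graph $\hG$ has at least $n+3$ old vertices.

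A divergent graph with $n$ loops has at most $n+1$ vertices. By Proposition \ref{prop:subgraphs}, every divergent subgraph of $\hG$ with $n$ loops therefore lies in $\delta$. It equals $\delta$, because a proper subgraph of a 1PI graph has fewer loops. So the inner sum in \eqref{eq:insertion} equals $\alpha(\delta)$ for $G'=\hG$. All graphs $G'$ that contribute to \eqref{eq:insertion} have $2n+4$ vertices, hence $4n+8$ edges. Lemma \ref{lem:independent} gives $V_\alpha(W_G)\neq0$.

An element $g\neq1$ of $\bU$ is the exponential of a series whose lowest term $\xi$ is non-zero. With $G$ and $N$ as above, the lowest term of $g(W_G)-W_G$ is $V_{\rho(\xi)}(W_G)\neq0$.

For (ii) let $m=\binom{N+3}{4}$ be the number of components of $\lambda$. An element of $\ff$ of degree $n$ acts through a vector field \eqref{eq:field} that is homogeneous of degree $n+1$. Such fields form a space of dimension $m\binom{n+m}{m-1}$, which is polynomial in $n$. On the other hand, the part of degree $n$ of $\ff$ has dimension
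\begin{align*}
 \frac1n\sum_{k\mid n}\mu(k)\big(2^{n/k}-1\big)\sim\frac{2^n}{n}
\end{align*}
by Witt's formula. This proves the claim.
\end{proof}

\begin{example}
For $N=1$ the field \eqref{eq:field} of $\beta_n$ is $b_n\lambda^{n+1}\partial_\lambda$ for some number $b_n$, and $b_1b_2\neq0$. The element $\xi:=b_3[e_1,e_2]-b_1b_2\,e_3$ acts trivially, so with a single field the kernel starts in degree three. On graphs, however,
\begin{align*}
 \rho(\xi)(P_3)=-b_1b_2\,\beta_3(P_3)\neq0 .
\end{align*}
By Theorem \ref{theo:couplings}, the same element moves the coupling constants of twenty scalar fields.
\end{example}

\begin{thebibliography}{BEK06}

\bibitem[BEK06]{BEK06}
S.~Bloch, H.~Esnault and D.~Kreimer, \emph{On motives associated to graph polynomials}, Comm. Math. Phys. \textbf{267} (2006), 181--225.

\bibitem[Bro17]{Brown17}
F.~Brown, \emph{Feynman amplitudes, coaction principle, and cosmic Galois group}, Commun. Number Theory Phys. \textbf{11} (2017), 453--556.

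\bibitem[Car01]{Cartier01}
P.~Cartier, \emph{A mad day's work: from Grothendieck to Connes and Kontsevich. The evolution of concepts of space and symmetry}, Bull. Amer. Math. Soc. \textbf{38} (2001), 389--408.

\bibitem[Col84]{Collins84}
J.~Collins, \emph{Renormalization}, Cambridge University Press, 1984.

\bibitem[CK00]{CK00}
A.~Connes and D.~Kreimer, \emph{Renormalization in quantum field theory and the Riemann--Hilbert problem I}, Comm. Math. Phys. \textbf{210} (2000), 249--273.

\bibitem[CK01]{CK01}
A.~Connes and D.~Kreimer, \emph{Renormalization in quantum field theory and the Riemann--Hilbert problem II}, Comm. Math. Phys. \textbf{216} (2001), 215--241.

\bibitem[CM04]{CM04}
A.~Connes and M.~Marcolli, \emph{Renormalization and motivic Galois theory}, Int. Math. Res. Not. (2004), no.~76, 4073--4091.

\bibitem[CM08]{CM08}
A.~Connes and M.~Marcolli, \emph{Noncommutative Geometry, Quantum Fields and Motives}, Amer. Math. Soc. Colloq. Publ. \textbf{55}, 2008.

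\bibitem[DM82]{DM82}
P.~Deligne and J.~Milne, \emph{Tannakian categories}, in: Hodge Cycles, Motives, and Shimura Varieties, Lecture Notes in Math. \textbf{900}, Springer, 1982, 101--228.

\bibitem[Foi02]{Foissy02}
L.~Foissy, \emph{Finite dimensional comodules over the Hopf algebra of rooted trees}, J. Algebra \textbf{255} (2002), 89--120.

\bibitem[KK15]{KK15}
O.~Kr\"uger and D.~Kreimer, \emph{Filtrations in Dyson--Schwinger equations: next-to$^j$-leading log expansions systematically}, Ann. Physics \textbf{360} (2015), 293--340.

\bibitem[Sch10]{Schnetz10}
O.~Schnetz, \emph{Quantum periods: a census of $\phi^4$-transcendentals}, Commun. Number Theory Phys. \textbf{4} (2010), 1--47.

\bibitem[vS07]{Suijlekom07}
W.~van Suijlekom, \emph{Renormalization of gauge fields: a Hopf algebra approach}, Comm. Math. Phys. \textbf{276} (2007), 773--798.

\end{thebibliography}

\end{document}
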